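# Upper critical atom number for self trapping of a dipolar Bose-Einstein condensate in a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the self trapping of a repulsive, cigar-shaped dipolar Bose-Einstein condensate ends at large atom number $N$, without a two-mode approximation. In the one-dimensional mean-field model with a high Gaussian barrier, we obtain the asymptotically exact number $N_u$ up to which one well can permanently hold the whole condensate. The dipolar interaction reduces the effective barrier height by an explicit factor. It raises $N_u$ for a wide barrier and can lower it for a thin one. For arbitrary initial imbalance and polarization direction, we prove that oscillation between the wells returns on the same scale of $N$, find its waveform, and bound the time-averaged imbalance over arbitrarily long times. The return of the oscillation is also proved in three dimensions.

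## I. Introduction

Bose-Einstein condensates (BECs) of strongly magnetic atoms have a long-range, anisotropic dipolar interaction in addition to the contact interaction. This changes their shape, stability and excitations [1]. In a cigar-shaped trap it also makes the effective coupling depend on the wavelength of a density variation.

Smerzi *et al.* [2] showed in a two-mode model that a repulsive BEC in a double well passes from Josephson oscillation to self trapping as the nonlinearity grows. Both regimes have been observed [3]. Dipolar junctions have been studied in Refs. [4,5], most recently in a two-site model with pair tunneling [6]. Rigorous treatments of the Gross-Pitaevskii (GP) equation [7,8] cover weak contact interactions, for which the wave function stays near the lowest linear modes.

Adhikari [9] found numerically that a dipolar BEC is self trapped only in a window $N_c<N<N_u$. From a two-mode argument, he concluded that the dipolar interaction works against self trapping. As in earlier work on a Fermi superfluid [10], the upper limit was attributed qualitatively to the chemical potential rising above the barrier. Nondipolar simulations also find that self trapping is lost for low and narrow barriers [11]. We know of no published formula for the dipolar $N_u$, nor of a proof that the oscillation returns.

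In this paper we obtain both for the model of Ref. [9]. For complete self trapping, with all atoms in one well, the threshold is reached when the chemical potential equals $\theta A$. Here $A$ is the barrier height, and $\theta\le1$ is given by Eq. (11) below. The impossibility of complete trapping above the threshold holds for all solutions with energy of the Thomas-Fermi (TF) order, however irregular their motion. For partial imbalance we determine the order of the crossover number and the dynamics on either side of it.

Sections II A and II B describe the three-dimensional (3D) and one-dimensional (1D) models. Section II C derives the momentum balance, and Sec. II D solves for the density at the barrier. The results and their proofs are in Sec. III. Section IV gives a summary and the limits of the analysis.

## II. Analytical Consideration

### A. 3D mean-field model

In axial oscillator units the GP equation is

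$$
i\partial_t\Phi=\Big[-\frac{\nabla^2}{2}+\frac{\rho^2}{2\lambda^2}+\frac{z^2}{2}+B(z)+W_3|\Phi|^2\Big]\Phi,\qquad B(z)=Ae^{-\kappa z^2},\tag{1}
$$

with $\int|\Phi|^2=N$ and trap aspect ratio $\lambda$. The operator $W_3$ multiplies Fourier transforms by $4\pi[a+a_{\rm dd}(3(\mathbf e\cdot\mathbf k)^2/k^2-1)]$. Here $a$ is the scattering length, $a_{\rm dd}$ is the dipolar length, and the polarization $\mathbf e$ makes an angle $\alpha$ with the $z$ axis. We assume $a>a_{\rm dd}$ throughout.

### B. 1D reduction

Freezing the radial motion in its ground state gives the 1D coupling $(2/\lambda)[a+2b-3b\,\widetilde w(k)]$, with $b=a_{\rm dd}(3\cos^2\alpha-1)/2$ [9,12]. The function $\widetilde w$ is the Fourier transform of

$$
w(z)=\int_0^\infty du\,e^{-u}\,\frac q2e^{-q|z|},\qquad q=\sqrt{2u/\lambda}.
$$

Thus $w$ is an even probability density. Both $w$ and $|w'|$ are bounded and decrease with $|z|$, with tails of order $|z|^{-3}$ and $z^{-4}$.

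We absorb the short-wavelength coupling into the wave function and write

$$
i\partial_t\psi=\Big[-\frac{\partial_z^2}{2}+\frac{z^2}{2}+B+Wn\Big]\psi,\qquad Wn=n-r\,w*n,\tag{2}
$$

where

$$
n=|\psi|^2,\qquad r=\frac{3b}{a+2b}<1,\qquad M\equiv\int n=\frac{2(a+2b)N}{\lambda}.
$$

For $\alpha=0$ this is the 1D model of Ref. [9]. As an operator, $W\ge\sigma\equiv\min(1,1-r)>0$. Solutions of finite energy exist for all time [13] and conserve $M$ and

$$
E=\int\Big[\frac12|\psi'|^2+\Big(\frac{z^2}{2}+B\Big)n+\frac12nWn\Big].
$$

The population imbalance is $S=M^{-1}\int{\rm sgn}(z)\,n$.

The TF density without the barrier is $n_0=(\mu-z^2/2)_+/(1-r)$, where $y_+=\max(y,0)$ and

$$
\mu=R^2/2,\qquad R^3=\tfrac32(1-r)M=3(a-b)N/\lambda.\tag{3}
$$

If all atoms lie in $z>0$, the corresponding values are $R_1=2^{1/3}R$ and $\mu_1=R_1^2/2$.

We call a solution *admissible* if $E\le K\mu M$, where $K$ is any fixed, sufficiently large constant. We take $A\ge1$ and $\mu\ge1$. Positive constants $C,c$ may depend on $K,\kappa,\lambda,a,a_{\rm dd},\alpha$, but not on $A$, $N$ or time. An overbar is an average over any time window of length $T\ge1$, and $\|\cdot\|$ is the $L^2$ norm.

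### C. Momentum balance

Define the interaction pressure, in the form of Irving and Kirkwood [14], by

$$
Q[n]=\frac{n^2}{2}-rD[n],\qquad D[n](z)=\iint_{x<z<y}|w'(y-x)|\,n(x)n(y)\,dx\,dy .
$$

Differentiation and the inequality $2|n(x)n(y)|\le n(x)^2+n(y)^2$ give

$$
Q[n]'=n\,(Wn)',\qquad |D[n]|\le\tfrac12\,w*n^2.\tag{4}
$$

Let $j={\rm Im}(\psi^*\psi')$. For smooth $\xi(z)$, bounded together with its derivatives, Eq. (2) implies the standard virial identity

$$
\frac{d}{dt}\int\xi j=\int\xi'\big(|\psi'|^2+Q[n]\big)-\frac14\int\xi'''n-\int\xi\,(z+B')\,n.\tag{5}
$$

For an admissible solution, $\int|j|$ and $\int|z|n$ are at most $\sqrt{2ME}\le C\mu^2$, and $\|n\|^2\le C\mu^{5/2}$.

Fix an even probability density $\chi$, supported in $[-1,1]$, with $\sqrt\chi$ smooth. In Eq. (5) take $\xi(z)=\int_0^z\chi(y-x)\,dy$. Since $|\xi|\le1$ and $\xi B'\le0$,

$$
\int\chi(z-x)\,\overline{\big(|\psi'|^2+Q[n]\big)}\,dz+\int|\xi B'|\,\bar n\le C\mu^2.\tag{6}
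$$

Let $G=\sup_x\int\chi(z-x)\,\overline{n^2}\,dz$. Equations (4) and (6) give $\sigma G/2\le C\mu^2$. Using this in Eq. (6), we obtain

$$
\sup_x\int_x^{x+1}\overline{\big(n^2+|\psi'|^2\big)}\le C\mu^2,\qquad \int_1^2\bar n\le\frac{C\mu^2}{A}.\tag{7}
$$

Consequently the force $F=-\int B'n$ exerted by the barrier satisfies

$$
\overline{|F|}\le\int|B'|\,\bar n\le CA\mu.\tag{8}
$$

### D. Density at the barrier

In this subsection $0\le r<1$. Let $I$ be either $(0,\infty)$ or $\mathbb R$. Let $n_s$ vanish outside $I$ and solve

$$
n_s(z)=s-e^{-\kappa z_+^2}+r\,(w*n_s)(z),\qquad z\in I.\tag{9}
$$

This is the local TF equation for chemical potential $sA$, with the density in units of $A$. Iteration gives a unique bounded solution.

On the half line, Eq. (9) is a Wiener-Hopf equation. Let $Z_0=0,Z_1,Z_2,\dots$ be a random walk with step density $w$, and let $\mathcal P_k$ be the event $Z_1>0,\dots,Z_k>0$. The Sparre Andersen theorem states that $\sum_{k\ge0}r^k\Pr(\mathcal P_k)=(1-r)^{-1/2}$ for any symmetric continuous step distribution [15]. The iteration series therefore gives

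$$
n_s(0^+)=\frac{s-\theta}{\sqrt{1-r}},\tag{10}
$$

$$
\theta=\sqrt{1-r}\,\sum_{k=0}^\infty r^k\,\mathbb E\big[e^{-\kappa Z_k^2}\,\mathbf 1_{\mathcal P_k}\big].\tag{11}
$$

Since $Z_k$ scales as $\sqrt\lambda$, the factor $\theta$ depends only on $r$ and $\kappa\lambda$. It equals 1 for $r=0$. For $r>0$ it decreases strictly from $1$ to $\sqrt{1-r}$ as $\kappa\lambda$ goes from $0$ to $\infty$.

Put $f(z)=2\kappa z_+e^{-\kappa z^2}$. On the half line,

$$
n_s'(z)=f(z)+r\,w(z)\,n_s(0^+)+r\int_0^\infty w(z-y)\,n_s'(y)\,dy.
$$

Iteration shows that $n_s$ is nondecreasing and nonnegative for $s\ge\theta$. On the whole line, the iteration series shows that $n_s$ is nondecreasing, with $n_s(-\infty)=(s-1)/(1-r)$. In both cases $n_s(\infty)=s/(1-r)$.

Write $\theta_I=\theta$ for the half line and $\theta_I=1$ for the whole line. Integrating Eq. (4) gives, on $I$,

$$
Q[n_s](z)=p_s+\int_{-\infty}^zfn_s,\qquad p_s=\frac{(s-\theta_I)^2}{2(1-r)},\qquad Q[n_s](\infty)=\frac{s^2}{2(1-r)}.\tag{12}
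$$

These profiles limit the force that the barrier can exert. *If $m\ge0$ is bounded and vanishes outside $I$, then*

$$
Q[m](z)\le\int_{-\infty}^zfm\ \ \text{a.e. on }I\quad\Longrightarrow\quad\int fm\le\frac{\theta_I^2}{2(1-r)}.\tag{13}
$$

To prove this, take $s>\theta_I$. Then $\inf_In_s>0$, so $\Gamma={\rm ess\,sup}_I\,m/n_s$ is finite. If $\Gamma\ge1$, the hypothesis and Eq. (12) give

$$
\frac{m^2}{2}\le\Gamma^2\Big(rD[n_s]+\int_{-\infty}^zfn_s\Big)=\Gamma^2\Big(\frac{n_s^2}{2}-p_s\Big).
$$

This contradicts the definition of $\Gamma$, because $p_s>0$ and $n_s$ is bounded. Hence $m\le n_s$, and $\int fm\le s^2/[2(1-r)]$. Letting $s\downarrow\theta_I$ proves Eq. (13).

## III. Analytical Result

### A. Upper critical number

In Secs. III A–C we take $b\ge0$, that is, $\cos^2\alpha\ge1/3$. Define $N_u$ by $\mu_1=\theta A$:

$$
\boxed{N_u=\frac{\lambda\,(2\theta A)^{3/2}}{6\,(a-b)}}\tag{14}
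$$

Fix $\nu=N/N_u$ and let $A$ be sufficiently large. In these three subsections the constants may also depend on $\nu$.

(a) *Below threshold*, $\nu<1$. Prepare the ground state of the well $z>0$ with a hard wall at $z=0$, and remove the wall. Then

$$
1-S(t)\le e^{-c\sqrt A}\qquad\text{for }0\le t\le e^{c\sqrt A}.
$$

Moreover, for some atom number $N[1+o(1)]$, an admissible stationary solution satisfies this bound for all time.

(b) *Above threshold*, $\nu>1$. There is a $T_0$, independent of $A$, with the following property. For every admissible solution, every window of length $T\ge T_0$ contains an instant at which $1-S\ge cA^{-1/2}$.

(c) *Loss of a finite fraction*, $\nu>\theta^{-3/2}$. On every such window, $1-\overline S\ge c$.

Thus at $N_u$ the unavoidable population of $z<0$ changes from exponentially small to at least of order $N^{2/3}$. The stationary solutions in (a) are excited states of a repulsive system, whose ground state is symmetric.

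Let $N_u^0$ be the value (14) for $a_{\rm dd}=0$. The limits of $\theta$ give

$$
\frac{N_u}{N_u^0}=\frac{a\,\theta^{3/2}}{a-b}\ \longrightarrow\ 
\begin{cases}
\dfrac{a}{a-b},&\kappa\lambda\to0,\\[2ex]
\dfrac{a}{(a-b)^{1/4}(a+2b)^{3/4}},&\kappa\lambda\to\infty.
\end{cases}\tag{15}
$$

Two effects compete. The dipolar attraction lowers the chemical potential of the bulk, but its tail also lowers the potential at the top of the barrier.

For $^{52}$Cr polarized along the axis, $b=15a_0$, with $a_0$ the Bohr radius. The two limits are $4$ and $0.71$ for $a=20a_0$, and $1.18$ and $0.86$ for $a=100a_0$. In each case the dipolar effect changes sign at exactly one barrier width.

The conclusion of Ref. [9] that dipoles work against self trapping therefore does not extend to the upper threshold. For a wide barrier and $N_u^0<N<N_u$, the dipolar BEC can stay completely trapped. By (c) with $\theta=1$, every admissible nondipolar solution then has, on average, a finite fraction of its atoms in each well.

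### B. Trapping below the threshold

We prove (a). Let $\phi\ge0$ minimize $E$ at mass $M$ among functions that vanish for $z\le0$. On $z>0$ it is positive and satisfies $h\phi=0$, where

$$
h=-\tfrac12\partial_z^2+U,\qquad U=\tfrac12z^2+B+W\phi^2-\tilde\mu .
$$

For any $g$ of finite energy, with $\delta=|g|^2-\phi^2$,

$$
E[g]-E[\phi]-\tilde\mu\,(\|g\|^2-M)=\langle g,hg\rangle+\tfrac12\langle\delta,W\delta\rangle.\tag{16}
$$

A positive eigenfunction is the ground state, so $\langle g,hg\rangle\ge0$ whenever $g$ vanishes for $z\le0$.

*Chemical potential.* Since $W\ge1-r$, the energy $E[\phi]$ is at least the half-line TF energy $\frac35\mu_1M$. As a trial density $g^2$, take the TF half parabola of mass $(1+\tau)M$, shift it by 1 to the right, and convolve it with $\chi$.

Its kinetic energy is $O(M)$, by convexity of $\int(\partial_z\sqrt n)^2$ in $n$. The shift, the barrier and the nonlocality each cost $O(A^2)$. For the last of these we use

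$$
\int|v-w*v|\le C\,{\rm Var}(v),\tag{17}
$$

valid for any $v$ of finite total variation ${\rm Var}(v)$. Hence $E[g]\le\frac35\mu_1M(1+\tau)^{5/3}+O(A^2)$. Equation (16) with $\tau=\pm A^{-1/4}$ yields

$$
\tilde\mu=\mu_1+O(A^{3/4})=\nu^{2/3}\theta A+O(A^{3/4}).\tag{18}
$$

*Effective barrier.* At the maximum of $\phi$ we have $U\le0$, so $\phi^2\le\tilde\mu/(1-r)$. The function $\beta=\tilde\mu-B+r\,w*\phi^2$ therefore has $|\beta|+|\beta'|\le CA$.

Fix $z_1>0$. Let $y_0=A^{-1/4}$, and let $\beta_1$ be the maximum of $\beta_+$ on $|z-z_1|\le y_0$. On this interval $\phi''\ge2(\phi^2-\beta_1)\phi$ wherever $z>0$. The Keller-Osserman type comparison function

$$
Y=\sqrt{\beta_1}+\frac{2y_0}{y_0^2-(z-z_1)^2}
$$

obeys the opposite inequality and diverges at the ends. Thus $\phi-Y$ has no positive maximum. Evaluating at $z_1$ gives $\phi^2\le\beta_++CA^{3/4}$.

Let $n_\theta$ be the half-line solution of Eq. (9) with $s=\theta$, and put $d=\sup(\phi^2-An_\theta)_+$. For $z>0$,

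$$
\beta\le\tilde\mu-\theta A+An_\theta+rd.
$$

Since $\tilde\mu<\theta A$ and $n_\theta\ge0$, we get $d\le rd+CA^{3/4}$, so $d=O(A^{3/4})$. Now $n_\theta(0^+)=0$ and Eq. (18) give $\beta(0)\le-cA$. Because $U\ge-\beta$, there is an $\ell>0$, independent of $A$, such that

$$
U\ge cA\qquad\text{on }[-2\ell,2\ell].\tag{19}
$$

Also $U\ge z^2/2-CA$. On the whole line $h$ therefore has at most $CA$ negative eigenvalues, and their normalized eigenfunctions satisfy $|g|\le CA^{1/4}$. By Eq. (19) and comparison with a hyperbolic cosine,

$$
|g|+|g'|\le\epsilon\equiv e^{-c\sqrt A}\qquad\text{on }[-\ell,\ell].\tag{20}
$$

The same bound holds for $\phi$ on $[0,\ell]$. Below, $\lesssim$ denotes inequality up to a constant times a fixed power of $A$.

*Evolution of the released state.* Let $\zeta$ rise smoothly from 0 at $z=\ell/2$ to 1 at $z=\ell$, and put $\phi_1=\zeta\phi$. Then $\|h\phi_1\|\le C\epsilon$. Let $\Pi$ project onto the eigenfunctions $g$ of $h$ with eigenvalue $e\le-\epsilon$. For each of them,

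$$
\epsilon\|\zeta g\|^2\le\langle\zeta g,(h-e)\zeta g\rangle=\tfrac12\|\zeta'g\|^2\le C\epsilon^2,
$$

so $\|\phi_1g\|\lesssim\sqrt\epsilon$.

Write $\psi=e^{-i\tilde\mu t}(\phi_1+u)$ and $\delta=|\psi|^2-\phi^2$. Then

$$
i\dot u=hu+h\phi_1+(W\delta)(\phi_1+u),\qquad\|u(0)\|\le C\epsilon.\tag{21}
$$

The left side of Eq. (16) vanishes for $g=\psi(t)$, and $\|u\|\le2\sqrt M$. Hence $\|\delta\|^2\lesssim\|\Pi u\|^2+\epsilon$. For $y=\|u\|$ and $p=\|\Pi u\|+\sqrt\epsilon$, Eq. (21) now gives

$$
\dot y\lesssim p,\qquad\dot p\lesssim\sqrt\epsilon+p\,y.
$$

The first inequality uses the symmetry of $h+W\delta$. The second uses the bounds on $\|\phi_1g\|$, $\sup|g|$ and the rank of $\Pi$.

As long as $y\le\epsilon^{1/6}$ and $t\le\epsilon^{-1/8}$, Gronwall's inequality gives $p\lesssim\epsilon^{3/8}$ and then $y\lesssim\epsilon^{1/4}$. So $y$ cannot reach $\epsilon^{1/6}$ during this time. The mass in $z<0$ is at most $y^2$, which proves the first part of (a).

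*Permanent trapping.* By Eq. (16), $\phi$ is also the unique nonnegative half-line minimizer of $E[g]-\tilde\mu\|g\|^2$. We may thus label it by $\tilde\mu$.

It increases pointwise with $\tilde\mu$. Indeed, take the minimizers for a smaller and a larger value of $\tilde\mu$, and replace them by their pointwise minimum and maximum. Since $rw\ge0$, this does not increase the sum of the two functionals. Uniqueness then gives the ordering.

Let $h_L$ be $h$ on $z<0$, with a Dirichlet condition at $0$. There $W\phi^2=-r\,w*\phi^2$, so each eigenvalue of $h_L$ decreases with $\tilde\mu$ at least at unit rate. At most $CA$ of them are negative. We can therefore change $\tilde\mu$ by $O(1)$ so that none lies in $[-1/A,0)$. By Eq. (18), this changes $N$ by a factor $1+o(1)$.

Let $k-1$ be the number of negative eigenvalues of $h_L$. For real $\eta$ with $\|\eta\|\le A^{-2}$, let $e_k(\eta)$ be the $k$th eigenvalue of $h+W\eta$ on the whole line. Define the dual functional

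$$
\mathcal J(\eta)=Me_k(\eta)-\langle\phi^2,W\eta\rangle-\tfrac12\langle\eta,W\eta\rangle .
$$

Apply the min-max principle to the span of $\phi$ and the negative eigenfunctions of $h_L$. There are no cross terms between the two half lines. On the left the Rayleigh quotient is at most $-1/A+CA^{1/4}\|\eta\|$, which is below the quotient $\langle\phi^2,W\eta\rangle/M$ of $\phi$. Therefore

$$
\mathcal J(\eta)\le-\tfrac12\sigma\|\eta\|^2.\tag{22}
$$

On the other hand, $e_k(0)\ge-\sqrt\epsilon$. Otherwise, by Eq. (20), cutting off the first $k$ eigenfunctions near $z=0$ would give $k$ negative eigenvalues for the problem with a Dirichlet condition there. That problem has only $k-1$. Thus $\mathcal J(0)\ge-M\sqrt\epsilon$.

The energy space embeds compactly in $L^4$, so $e_k$ is weakly continuous and $\mathcal J$ attains its maximum on the ball. By Eq. (22), the maximizer has $\|\eta\|\lesssim\epsilon^{1/4}$ and is an interior point.

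Eigenvalues in 1D are simple. The Hellmann-Feynman formula and the invertibility of $W$ give $Mg_k^2=\phi^2+\eta$, with $g_k$ the normalized eigenfunction. Hence $\sqrt M g_k$ is a stationary state of Eq. (2).

By Eq. (16) its energy is $E[\phi]+\mathcal J(\eta)\le E[\phi]$, so it is admissible. Its mass in $z<0$ is at most $\sqrt L\,\|\eta\|+2E/L^2$ for any $L>0$. Taking $L=\epsilon^{-1/4}$ completes the proof of (a).

### C. Loss of trapping above the threshold

Suppose that (b) or (c) fails. Then there is a sequence of admissible solutions and windows, with $A\to\infty$ and $T\to\infty$, for which $M_-=\int_{z<0}n$ satisfies, respectively,

$$
\max_tM_-=o(A)\qquad\text{or}\qquad\overline{M_-}=o(M).
$$

In both cases $\overline{M_-}=o(M)$, and $\int_{z<0}|z|\bar n\le(2E\overline{M_-})^{1/2}=o(A^2)$. We compare the force needed to hold the cloud with the force that the barrier can supply.

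*Force needed.* Let $\xi_0=2/R_1-2/(R_1+z_+)$, and average Eq. (5) with $\xi=\chi*\xi_0$. The left side is $O(M/T)$. The terms containing $\xi'''$, $\xi-\xi_0$ or $B'$ are $O(A)$; for the last we use $|\xi|\le C(1+|z|)/A$ and Eq. (7).

Since $\xi'\ge0$, Eq. (4) gives $\int\xi'Q\ge\frac12\int(\xi'-r\,w*\xi')\,n^2$. The decay of $w$ gives

$$
\xi'-r\,w*\xi'=(1-r)\,\xi_0'+O\big(A^{-1}(1+|z|)^{-2}+A^{-3/2}\big).
$$

The remainder contributes $O(A)$, by Eq. (7) and $\|n\|^2\le CA^{5/2}$. Dropping the nonnegative kinetic term, we find

$$
\int_0^\infty\Big[\frac{(1-r)\,\bar n^2}{(R_1+z)^2}+\frac{2z\,\bar n}{R_1+z}\Big]dz\le\frac{2}{R_1}\int_0^\infty z\,\bar n\,dz+o(M).
$$

Completing the square, the integrand on the left is at least $\bar n-(R_1-z)_+^2/[4(1-r)]$. The integral of this expression is $\frac34M-o(M)$. Equation (5) with $\xi=1$ gives $\overline F=\int z\bar n+O(A^2/T)$. Therefore

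$$
\overline F\ge\frac38R_1M-o(A^2)=\frac{\mu_1^2}{2(1-r)}-o(A^2).\tag{23}
$$

*Force available.* Put $m_A=(\overline{n^2})^{1/2}/A$. Then $\overline F\le A^2\int fm_A$. The Cauchy-Schwarz inequality in time gives $\overline{Q[n]}\ge A^2Q[m_A]$.

For a smooth, compactly supported $\omega\ge0$, average Eq. (5) with $\xi(z)=-\int_z^\infty\omega$. Dropping terms of favorable sign gives

$$
\int\omega\,Q[m_A]\le\int dz\,\omega(z)\int_{-\infty}^zfm_A+o(1).\tag{24}
$$

In case (c) we take $I=\mathbb R$. In case (b) we take $I=(0,\infty)$. In that case the pairs with $x<0<z$ contribute to $\overline{D[n]}(z)$ at most

$$
\max_tM_-\;\sup_x\int|w'(y-x)|\,\bar n(y)\,dy=o(A^2).
$$

So Eq. (24) also holds with $m_A$ set to zero outside $I$, for $\omega$ supported in $I$.

By Eq. (7), the $m_A$ are bounded in $L^2$ on unit intervals, uniformly in position. A subsequence converges locally weakly to some $m\ge0$. The kernel of $D$ is bounded, and its tails are uniformly summable because $|w'|=O(z^{-4})$. Hence $D[m_A]\to D[m]$ pointwise and boundedly.

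Weak lower semicontinuity of $\int\omega m_A^2$ now turns Eq. (24) into the inequality assumed in Eq. (13). That inequality and Eq. (4) also show that $m$ is bounded. Thus

$$
\overline F\le\frac{\theta_I^2A^2}{2(1-r)}+o(A^2).\tag{25}
$$

Equations (23) and (25) require $\nu^{2/3}\theta\le\theta_I$. This contradicts $\nu>1$ in case (b) and $\nu>\theta^{-3/2}$ in case (c).

### D. Return of the oscillation

We now allow any polarization angle and any initial imbalance. The control parameter is $\mu/A$, which is of order one when $N$ is of order $\lambda A^{3/2}/(a-b)$, as in Eq. (14). Let $E_0=\frac12\int(z^2n_0+n_0Wn_0)$.

(d) *Frozen imbalance for $\mu\ll A$.* Every admissible solution satisfies

$$
|S(t)-S(0)|\le C(1+t)\sqrt{\mu/A}.\tag{26}
$$

(e) *Oscillation for $\mu\gg A$.* As in Ref. [9], start from the ground state with the harmonic trap centered at $z_0=x_0R$, where $0\le x_0\le1$. This state is admissible for $\mu^{3/2}\ge A$, and then

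$$
\Big|S(t)-\tfrac32x_0\cos t+\tfrac12x_0^3\cos^3t\Big|\le C\Big[\frac{A(1+t)}{\mu}+\frac1{\sqrt\mu}\Big]^{1/2}.\tag{27}
$$

(f) *Arbitrarily long times.* For every admissible solution and every window,

$$
|\overline S|\le c_r\frac{E-E_0}{\mu M}+C\Big(\frac A\mu+\mu^{-1/4}+\frac1T\Big),\qquad c_r=\max\Big(2,\frac{1+|r|}{\sigma}\Big).\tag{28}
$$

For the state in (e), this gives $|\overline S|\le c_rx_0^2+o(1)$ as $\mu/A\to\infty$ and $T\to\infty$.

Statements (d) and (e) locate the crossover from both sides. The limiting motion is the Kohn oscillation [16], and its imbalance contains a third harmonic. Statement (f) remains valid even if this oscillation eventually decays. For $^{52}$Cr with $\alpha=0$, $a=100a_0$ and $S(0)=0.4$, it gives the asymptotic bound $|\overline S|<0.16$.

*Proof of (d).* We may assume $\mu\le A$. Let $\zeta$ rise from 0 to 1 on $[1,2]$. The integral $\int\zeta n$ differs from the mass in $z>0$ by at most $\int_0^2n\le CE/A\le CM\mu/A$. Its time derivative is $\int\zeta'j$. By Eq. (7), the mean absolute value of this current is at most $C\mu^2/\sqrt A\le CM\sqrt{\mu/A}$. This gives Eq. (26).

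*Proof of (e).* Since $|n_0'|\le CR$, we have $|Wn_0-(1-r)n_0|\le CR$. For any state of mass $M$, expansion in $\delta=n-n_0$ gives

$$
E-\int Bn-E_0\ge\int\Big[\frac12|\psi'|^2+\frac\sigma2\delta^2+\Big(\frac{z^2}{2}-\mu\Big)_+n\Big]-CRM.\tag{29}
$$

We use the energy in the oscillating frame, following the approach of Wu and Zaremba [17]. Put $x=z_0\cos t$, $X=\int zn$ and $P=\int j$, and define

$$
H=E-\dot xP-xX+\tfrac12Mz_0^2 .
$$

The relations $\dot X=P$ and $\dot P=-X+F$ give

$$
\dot H=-\dot xF.\tag{30}
$$

At $t=0$, $H$ is the ground-state energy of the displaced trap. The trial density $(\chi*n_0)(z-z_0)$ gives $H(0)\le E_0+C(M+A\mu)$. Admissibility follows from $E\le2H(0)+Mz_0^2$. By Eqs. (8) and (30),

$$
H(t)\le E_0+CM+CRA\mu(1+t).
$$

The barrier-free energy of $e^{-i\dot xz}\psi(z+x,t)$ is at most $H$. Applying Eq. (29) to this function gives $\|\delta\|^2\le C[R^4+AR^3(1+t)]$, where now $\delta=n(z+x)-n_0(z)$.

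We have $\int\delta=0$, and $\delta\ge0$ outside $[-R,R]$. Hence $\int|\delta|\le2\sqrt{2R}\,\|\delta\|$. The imbalance of $n_0(z-x)$ is $\frac32(x/R)-\frac12(x/R)^3$. Division by $M$ proves Eq. (27).

At $t=0$, this estimate and the bound on $\int z^2n$ give $X=Mz_0+o(MR)$ as $\mu/A\to\infty$. Hence $E-E_0=\mu M[x_0^2+o(1)]$, as used in (f).

*Proof of (f).* Take $\xi_0=2/(R+|z|)$ and $\xi=\chi*\xi_0$. Then $|\xi'|\le1/\mu$ and $|\xi'''|+|\xi-\xi_0|\le C/R^2$. The reason for this choice is that $(1-r)\xi_0n_0=(R-|z|)_+$.

With $\delta=n-n_0$, Eq. (4) gives

$$
\int\xi'Q[n]=\int\xi'Q[\delta]-\int\xi n\,Wn_0'+\int\delta\,W(\xi n_0)'.
$$

Equation (17) implies $\|v-w*v\|^2\le C\sup|v|\,{\rm Var}(v)$. Also $\|((\xi-\xi_0)n_0)'\|\le C$. Therefore

$$
\big\|Wn_0'+z\,\mathbf 1_{|z|<R}\big\|\le CR,\qquad\big\|W(\xi n_0)'+{\rm sgn}(z)\,\mathbf 1_{|z|<R}\big\|\le C.
$$

Since $\|n\|+\|\delta\|\le CR^{5/2}$, Eq. (5) becomes

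$$
\begin{aligned}
MS={}&-\frac d{dt}\int\xi j+\int\xi'\big(|\psi'|^2+Q[\delta]\big)\\
&-\int_{|z|>R}{\rm sgn}(z)\,\frac{|z|-R}{|z|+R}\,n-\int\xi B'n+O(R^{5/2}).
\end{aligned}
$$

Here $\int|Q[\delta]|\le\frac12(1+|r|)\|\delta\|^2$, and the fraction in the third term is at most $(z^2/2-\mu)/(4\mu)$. By Eq. (29), the second and third terms together are at most $c_r(E-E_0+CRM)/\mu$ in absolute value. The first term averages to $O(M/T)$. By Eq. (8), the fourth averages to $O(MA/\mu)$. This proves Eq. (28).

### E. Oscillation in the 3D model

Equation (30) also holds for the 3D model (1), with $M$ replaced by $N$. Fix $A$, $x_0$ and any polarization direction. Set $L=N^{1/5}$ and $z_0=x_0L$, and start from the ground state of the displaced trap. Constants may now depend on $A$ and $x_0$.

At $N=1$, the barrier-free TF energy is strictly convex in the density, because $W_3\ge4\pi(a-a_{\rm dd})$. It has a unique minimizer $\varrho_*$, which is inversion symmetric; call its energy $e_*$. As $W_3$ is scale invariant, the minimizer at general $N$ is $NL^{-3}\varrho_*(\mathbf r/L)$, with energy $NL^2e_*$.

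A smoothed trial density gives $H(0)\le NL^2e_*+CN$. Since $|F|\le CN$, we get $H(t)\le NL^2e_*+CN(1+Lt)$.

Let $\varrho$ be the density in the moving frame, rescaled in the same way. Convexity gives $\|\varrho-\varrho_*\|^2\le C(1+t)/L$, and the second moment of $\varrho$ is bounded for $t\le L$. The 3D interpolation inequality $\int|v|\le C\|v\|^{4/7}(\int|\mathbf r|^2|v|)^{3/7}$ then yields

$$
\big|S(t)-\Sigma(x_0\cos t)\big|\le C\Big(\frac{1+t}{N^{1/5}}\Big)^{2/7},\qquad\Sigma(x)=\int{\rm sgn}(z+x)\,\varrho_*\,d\mathbf r.\tag{31}
$$

The function $\Sigma$ is odd and continuous, with limits $\pm1$, so any initial imbalance below 1 can be selected. At large $N$ the imbalance thus reverses every half trap period, for $t\ll N^{1/5}$. This includes the perpendicular polarization proposed for study in Ref. [9].

## IV. Summary and Conclusion

We derived the upper critical number (14) for complete self trapping in the 1D dipolar model. Its constant is asymptotically exact for a high barrier. The nonlocal interaction replaces the barrier height $A$ by $\theta A$, so the barrier width helps decide whether dipoles favor or oppose trapping. For general imbalance we proved the return of the oscillation, found its waveform and the order of the crossover number, and bounded the mean imbalance over arbitrarily long times.

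The exact constant is proved for complete imbalance and $\cos^2\alpha\ge1/3$. For $N_u<N<\theta^{-3/2}N_u$ we showed that at least of order $N^{2/3}$ atoms pass the barrier top, but we have not determined where in this range a finite fraction must do so.

The limit $A\to\infty$ at fixed $\lambda$ goes beyond the range $\lambda\mu\ll1$ in which the 1D reduction is quantitatively accurate, as do the largest-$N$ simulations of Ref. [9]. Equation (14) is therefore a result for the 1D model. In 3D we have proved the return of the oscillation, and the exact threshold remains open.
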